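# The frame index of an operator and similarity to contractions of finite defect

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be a Hilbert space contraction with $T^{*n}\to0$ strongly. We prove that there are $k$ orbits of $T$ forming a frame if and only if the product of all but the $k$ smallest singular values of $\big((T-\lambda)(1-\bar\lambda T)^{-1}\big)^*$ is bounded below for $\lambda$ in the unit disc. The frame bounds do not depend on the dimension. This determines the frame index of every operator that has a frame of iterations, and proves a conjecture of Cabrelli, Molter and Suárez. We also describe all finite generating sets by a Hautus test. Finally, we characterize the $C_0$ contractions of finite multiplicity that are similar to their Jordan models, answering a question of Clouâtre.

## 1. Introduction

Let $T$ be a bounded operator on a separable complex Hilbert space $H\neq\{0\}$. Vectors $v_i$ generate a *frame of iterations* if there are $A,B>0$ with
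$$A|x|^2\le\sum_i\sum_{n\ge0}|\langle x,T^nv_i\rangle|^2\le B|x|^2\qquad(x\in H).$$
The *frame index* $\gamma(T)$ is the least possible number of generators. In dynamical sampling it is the least number of sensors that allow stable recovery of the initial state. We call a contraction *pure* if $T^{*n}\to0$ strongly.

### Previous results

Frames of iterations exist exactly when $T$ is similar to a pure contraction [CMPP]. For normal $T$, the finitely generated ones are completely understood [ACMT, CMPP].

Aguilera, Cabrelli, Negreira and Paternostro [ACNP] computed the index for Parseval frames. For general frames they showed that $\gamma(T)$ is the minimum of $\operatorname{rank}(1-QQ^*)$ over all contractions $Q$ similar to $T$. This leaves open when the minimum is finite and how to compute it. For model operators of finite defect, Cabrelli, Molter and Suárez [CMS] proved a lower bound for $\gamma$ and conjectured that it is sharp.

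The equivalent problem of similarity to a contraction of finite defect has been solved in special cases.

- Kwon and Treil [KT] gave a curvature criterion for similarity to a backward shift of finite multiplicity.
- Gamal' [Gam] characterized the case of unequal defects by the existence of finitely many shift-type invariant subspaces with sum $H$. For equal defects she gave a sufficient condition: finite multiplicity and annihilation by a Carleson–Newman Blaschke product.
- Clouâtre [Cl1, Cl2] asked whether a cyclic $C_0$ contraction is similar to its Jordan block when their $H^\infty$ functional calculus algebras are boundedly isomorphic. He proved this for certain classes of Blaschke minimal functions.

### New results

The singular values of an operator $X$, counted from the bottom, are
$$\sigma_j(X)=\inf\{\|X|_L\|:\dim L=j\}.$$
We set $\sigma_j(X)=1$ if $j$ exceeds the dimension of the domain. For a contraction $T$ and $\lambda\in\mathbb D$, put
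$$T_\lambda=(T-\lambda)(1-\bar\lambda T)^{-1},\qquad s_j(T,\lambda)=\sigma_j(T_\lambda^*),$$
$$d_k(T)=\inf_{\lambda\in\mathbb D}\prod_{j>k}s_j(T,\lambda),\qquad \tau(T)=\sup_{\lambda\in\mathbb D}\operatorname{tr}(1-T_\lambda T_\lambda^*).$$

**Theorem A.** *Let $T$ be a pure contraction and $k\ge1$. The following are equivalent.*

1. *$T$ has a frame of iterations with at most $k$ generators.*
2. *$T$ is similar to a contraction $Q$ with $\operatorname{rank}(1-QQ^*)\le k$.*
3. *$d_k(T)>0$.*

*Every frame as in (1) has $B/A\ge d_k(T)^{-1/k}$. If $d_k(T)\ge d>0$, there is one with $B/A\le C(k,d)$.*

The equivalence of (1) and (2) is known [CMS, ACNP]. Condition (3) and the bounds are new. The bounds have content even for matrices, since $C(k,d)$ does not depend on $\dim H$.

For any bounded $T$, define the *approximate multiplicity*
$$m(T)=\sup\Big\{j\ge1:\ \inf_{\lambda\in\mathbb D}\frac{\sigma_j((T-\lambda)^*)}{1-|\lambda|}=0\Big\},\qquad \sup\emptyset=0 .$$
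This is a similarity invariant. For a matrix with spectrum in $\mathbb D$, it is the largest geometric multiplicity of an eigenvalue.

**Theorem B.** *Let $T$ be a bounded operator with a frame of iterations, and let $Q$ be any one contraction similar to $T$. Then*
$$\gamma(T)=\begin{cases}m(T)<\infty,&\text{if }\tau(Q)<\infty,\\ \infty,&\text{if }\tau(Q)=\infty.\end{cases}$$
*In particular, the conjecture of [CMS] holds. That is, let $\Theta$ be a square $H^\infty$ matrix whose boundary values are partial isometries with a common initial space, and suppose its model space is nonzero. Then the model operator $S_\Theta$ satisfies*
$$\gamma(S_\Theta)=\max_{x\in\mathcal M(H^\infty)}\dim\ker\Theta(x),$$
*where $\mathcal M(H^\infty)$ is the maximal ideal space.*

Up to an adjoint, $\tau<\infty$ is the uniform trace condition that Kupin [Ku] used as a hypothesis in a theorem on similarity to normal operators.

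The next theorem identifies the generators. Given $v_1,\dots,v_k$, define $V:\mathbb C^k\to H$ by $V\xi=\sum\xi_iv_i$, and put $V_\lambda=(1-|\lambda|^2)^{1/2}(1-\bar\lambda T)^{-1}V$.

**Theorem C.** *Let $T$ be a pure contraction. Then $v_1,\dots,v_k$ generate a frame if and only if $\tau(T)<\infty$ and there are $a,b>0$ with*
$$a\le T_\lambda T_\lambda^*+V_\lambda V_\lambda^*\le b\qquad(\lambda\in\mathbb D).\tag{1.1}$$

The lower bound in (1.1) is a discrete-time form of the Hautus test of Russell and Weiss [RW]. That test alone is not sufficient in general; see [HS] and Section 9.

A completely nonunitary contraction is of class $C_0$ if $f(T)=0$ for some nonzero $f\in H^\infty$. Such a $T$ is pure. If it has a finite cyclic set, it is quasisimilar to a unique *Jordan model* $S_{\theta_1}\oplus\dots\oplus S_{\theta_n}$, where the $\theta_j$ are inner and $\theta_{j+1}$ divides $\theta_j$ [Be].

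**Theorem D.** *Such a $T$ is similar to its Jordan model if and only if there is $C$ with*
$$s_j(T,\lambda)\le C|\theta_j(\lambda)|\qquad(1\le j\le n,\ \lambda\in\mathbb D).\tag{1.2}$$
*For $n=1$, this holds if and only if the algebra $\{f(T):f\in H^\infty\}$ is norm closed.*

Closedness means that $f(T)\mapsto f(S_{\theta_1})$ is a bounded isomorphism. So the answer to Clouâtre's question is yes.

### Method

The main task is (3)⇒(1). For an operator-valued inner function $\Theta$, we must find a bounded analytic $F$ with $k$ columns such that $\Theta\Theta^*+FF^*\ge c$.

In Section 5 we build a smooth rank-$k$ bundle that captures the small singular directions of $\Theta^*$ and moves only on a Carleson set. Rank $k$ suffices because eigenvalue crossings have codimension three, while the disc has dimension two. In Section 6 we make the bundle holomorphic modulo the range of $\Theta$, and trivialize it using a maximum principle.

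## 2. Preliminaries

Write $b_\lambda(z)=(z-\lambda)/(1-\bar\lambda z)$ and $\kappa_\lambda(z)=(1-|\lambda|^2)^{1/2}/(1-\bar\lambda z)$. We write $M_\Phi$ for multiplication by $\Phi$ on a Hardy space.

Every pure contraction is unitarily equivalent to a model operator [NF]
$$S_\Theta=P_{K_\Theta}M_z|_{K_\Theta},\qquad K_\Theta=H^2(E_*)\ominus\Theta H^2(E).$$
Here $\Theta\in H^\infty(E\to E_*)$ is inner, meaning that its boundary values are isometries. Replacing $\Theta$ by $\Theta\oplus1_{\ell^2}$, we may assume $\dim E_*=\infty$ when convenient. Put
$$D(z)=1-\Theta(z)\Theta(z)^*.$$

**Lemma 2.1.** *For $T=S_\Theta$ we have $s_j(T,\lambda)=\sigma_j(\Theta(\lambda)^*)$ and $\tau(T)=\sup_\lambda\operatorname{tr}D(\lambda)$.*

*Proof.* Let $Je=P_{K_\Theta}(\kappa_\lambda e)=\kappa_\lambda(e-\Theta\Theta(\lambda)^*e)$. Then $J^*J=D(\lambda)$. Also $T_\lambda^*=M_{b_\lambda}^*|_{K_\Theta}$, and $1-M_{b_\lambda}M_{b_\lambda}^*$ is the projection onto $\kappa_\lambda E_*$. Hence $JJ^*=1-T_\lambda T_\lambda^*$. The operators $J^*J$ and $JJ^*$ are unitarily equivalent off their kernels. ∎

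We have $\operatorname{tr}(1-T_\lambda T_\lambda^*)=\sum_j(1-s_j^2)$, and $1-s^2\le2\log(1/s)\le(1-s^2)/s^2$ for $0<s\le1$. Therefore
$$d_k(T)>0\iff\tau(T)<\infty\ \text{ and }\ \inf_\lambda s_{k+1}(T,\lambda)>0.\tag{2.1}$$
Quantitatively, $\tau\le k+2\log(1/d_k)$ and $s_{k+1}\ge d_k$.

Suppose the orbits of $v_1,\dots,v_k$ satisfy the upper frame bound. Their synthesis operator $\mathcal C:H^2(\mathbb C^k)\to H$, given by $\mathcal C(z^n\xi)=T^nV\xi$, satisfies $\mathcal C(b_\lambda^n\kappa_\lambda\xi)=T_\lambda^nV_\lambda\xi$. The functions $b_\lambda^n\kappa_\lambda$ form an orthonormal basis of $H^2$. So all pairs $(T_\lambda,V_\lambda)$ have the same frame operator $S=\mathcal C\mathcal C^*$, and
$$S=T_\lambda ST_\lambda^*+V_\lambda V_\lambda^*.\tag{2.2}$$

## 3. Necessity

**Proposition 3.1.** *If a pure contraction $T$ has a frame with $k$ generators and bounds $A,B$, then $d_k(T)\ge(A/B)^k$.*

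*Proof.* Since $(T_\lambda,V_\lambda)$ generates a frame with the same bounds, it suffices to treat $\lambda=0$. We have $A\le S\le B$. By (2.2), $Q=S^{-1/2}TS^{1/2}$ is a pure contraction, and
$$\mathcal N:=\operatorname{ran}(1-QQ^*)=S^{-1/2}\operatorname{ran}V .$$
Let $\mathcal N'=\operatorname{ran}(1-Q^*Q)$. The characteristic function of a pure contraction is inner, so $\dim\mathcal N'\le\dim\mathcal N\le k$ [NF]. The operator $Q$ maps $\mathcal N'^\perp$ isometrically onto $\mathcal N^\perp$, with inverse $Q^*$.

Put $L_n=\mathcal N+Q\mathcal N+\dots+Q^n\mathcal N$ and $M_n=L_n\ominus\mathcal N$. A frame is complete, so $\bigcup M_n$ is dense in $\mathcal N^\perp$. The space
$$Y_n=L_{n-1}\cap\mathcal N^\perp\cap\mathcal N'^\perp$$
has codimension $r\le2k$ in $M_n$. If $y\in Y_n$, then $Qy\in M_n$ and $y=Q^*Qy$. So $Y_n$ is also a subspace of codimension $r$ in $Q^*M_n$.

For a finite-dimensional subspace $M$, let $\rho(M)$ be the product of the singular values of $S^{-1/2}|_M$. By interlacing, adding one dimension to $M$ multiplies $\rho(M)$ by a number in $[B^{-1/2},A^{-1/2}]$. Comparing both spaces with $Y_n$ gives
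$$\rho(Q^*M_n)/\rho(M_n)\ge(A/B)^{r/2}\ge(A/B)^k .$$
Since $T^*S^{-1/2}=S^{-1/2}Q^*$ and $Q^*$ is isometric on $M_n$, the left side is the product of the singular values of $T^*$ on $H_n:=S^{-1/2}M_n$. These are all at most $1$. Hence, for every $N$,
$$\prod_{j\le N}\sigma_j(T^*|_{H_n})\ge(A/B)^k.$$

The $H_n$ increase to a dense subspace of $H_\infty=S^{-1/2}\mathcal N^\perp$, which has codimension at most $k$. Thus
$$\sigma_j(T^*|_{H_n})\downarrow\sigma_j(T^*|_{H_\infty})\le\sigma_{j+k}(T^*).$$
Let $n\to\infty$, and then $N\to\infty$. ∎

## 4. Estimates of Wolff type

Let $\Delta=\partial\bar\partial$ and $d\nu=\frac2\pi\log\frac1{|z|}\,dx\,dy$. With normalized measure on $\mathbb T$, Green's formula reads $\int_{\mathbb T}f-f(0)=\int_{\mathbb D}\Delta f\,d\nu$.

Call a function $w\ge0$ on $\mathbb D$ **tame** if $w\le\Delta\varphi$ for some smooth bounded $\varphi\ge0$. Its constant is $\sup\varphi$. Finite sums of tame functions are tame. If $f$ is bounded and holomorphic with values in a Hilbert space, then $|f'|^2=\Delta|f|^2$ is tame.

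In Sections 4–6, the constants in each conclusion depend only on $k$ and on the constants in the hypotheses. They never depend on the dimensions of the ambient spaces.

The arguments of this section follow Wolff's proof of the corona theorem [Gar] and the work of Treil and Wick [TW]. Lemma 4.1 is a variant of Uchiyama's lemma. Lemmas 4.2 and 4.3 are essentially known, and we include proofs to make the uniformity explicit.

**Lemma 4.1.** *Let $s$ be a smooth Hilbert space valued function with $\bar\partial s=\Gamma s$, where $\Gamma$ is smooth and operator valued. Suppose $\|\Gamma\|^2+\|\partial\Gamma\|\le w=\Delta\varphi$ with $\varphi\ge0$. Then*
$$\Delta\big[(2+7e^{3\varphi})|s|^2\big]\ge w|s|^2+|\partial s|^2 .$$
*The same holds with $\partial$ and $\bar\partial$ interchanged.*

*Proof.* Put $f=|s|^2$ and $t=\partial s+\Gamma^*s$. Then $\partial f=\langle t,s\rangle$, and
$$\Delta f=|t|^2+2\operatorname{Re}\langle(\partial\Gamma)s,s\rangle+|\Gamma s|^2-|\Gamma^*s|^2\ge|t|^2-2wf .$$
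Hence
$$\Delta(e^{3\varphi}f)\ge e^{3\varphi}\big(wf+|t+3(\partial\varphi)s|^2\big)\ge wf.$$
Also $|\partial s|^2\le2|t|^2+2wf\le2\Delta f+6wf$. Combine these two inequalities. ∎

For bounded $\varphi$, the lemma has three consequences.

**(a)** If the equation holds on $|z|<r$ and $s$ is continuous on $|z|\le r$, then $\max_{|z|\le r}|s|\le C\max_{|z|=r}|s|$.

**(b)** If $s$ is bounded on $\mathbb D$, then $|\partial s|^2$ is tame.

**(c)** If $s$ and $\varphi$ are smooth near $\overline{\mathbb D}$, then $\int(w|s|^2+|\partial s|^2)\,d\nu\le C\|s\|^2_{L^2(\mathbb T)}$.

**Lemma 4.2.** *If $g$ is smooth and Hilbert space valued, and $|g|^2+|\partial g|$ is tame, then $\bar\partial U=g$ has a smooth solution with $\sup_{\mathbb D}|U|\le C$.*

*Proof.* Let $|g|^2+|\partial g|\le w=\Delta\varphi$. First suppose that $g$ and $\varphi$ are smooth near $\overline{\mathbb D}$. Take any solution $U_0$ that is smooth there.

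Let $p$ be a scalar analytic polynomial, and $h$ a vector antianalytic polynomial with $h(0)=0$. By Green's formula, Cauchy–Schwarz, and (c) with $\Gamma=0$,
$$\Big|\int_{\mathbb T}\langle pU_0,h\rangle\Big|=\Big|\int\partial\langle pg,h\rangle\,d\nu\Big|\le\int\big(w|p||h|+\sqrt w\,|p'||h|+\sqrt w\,|p||\bar\partial h|\big)d\nu\le C\|p\|_2\|h\|_2 .$$
The vector-valued Nehari theorem [Pa] gives a bounded holomorphic $f$ such that $U=U_0-f$ satisfies $|U|\le C$ on $\mathbb T$. Inside the disc, $U$ differs from the Poisson integral of its boundary values by the Green potential of $\Delta U=\partial g$. That potential has norm at most $\sup\varphi$.

In general, apply this to $rg(rz)$ and $\varphi(rz)$. We obtain uniformly bounded solutions on the discs $r\mathbb D$. Their differences are holomorphic, so Montel's theorem in the weak topology gives a solution on $\mathbb D$. ∎

**Lemma 4.3.** *Let $\Phi$ be bounded, holomorphic and operator valued. If $\Phi\Phi^*\ge c>0$ on $\mathbb D$ and $\|\Phi'\|^2$ is tame, then $\|u\|_2\le C\|M_\Phi^*u\|_2$ for all $u\in H^2$.*

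*Proof.* By dilation and density, we may assume that $\Phi$ is holomorphic near $\overline{\mathbb D}$, that $\varphi$ is smooth there, and that $u$ is a polynomial. Put $R=\Phi^*(\Phi\Phi^*)^{-1}$. Then $\Pi=1-R\Phi$ is the orthogonal projection onto $\ker\Phi$. Multiplying $\varphi$ by a constant, we have
$$\|\bar\partial R\|^2+\|\Delta R\|+\|\partial\Pi\|^2+\|\Delta\Pi\|\le C\|\Phi'\|^2\le w=\Delta\varphi.$$
From $\Phi R=1$ we get $\bar\partial R=\Pi\bar\partial R$. Since $\bar\partial\Pi=-(\bar\partial R)\Phi$, taking adjoints gives $\partial\Pi=(\partial\Pi)\Pi$.

On $\mathbb T$ write $\Phi^*u=a+h$, where $a=M_\Phi^*u$ and $h$ is antiholomorphic with $h(0)=0$. Put $\xi=\Pi h$. Then $\partial\xi=(\partial\Pi)\xi$ in the disc, and $\xi=-\Pi a$ on $\mathbb T$. By Green's formula,
$$\Big|\int_{\mathbb T}\langle Ru,h\rangle\Big|=\Big|\int\partial\langle(\bar\partial R)u,\xi\rangle\,d\nu\Big|\le\int\big(w|u||\xi|+\sqrt w\,|u'||\xi|+\sqrt w\,|u||\bar\partial\xi|\big)d\nu .$$
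By (c) for $u$, and its conjugate version for $\xi$, this is at most $C\|u\|_2\|a\|_2$. Therefore
$$\|u\|_2^2=\int_{\mathbb T}\langle Ru,a+h\rangle\le C\|u\|_2\|a\|_2.\qquad∎$$

## 5. A smooth bundle of the right rank

In this section $\Theta$ is inner and $\tau=\sup_z\operatorname{tr}D(z)<\infty$. Let $\mathfrak S_2$ be the Hilbert space of Hilbert–Schmidt operators.

**Lemma 5.1.** *The function $u=\Theta-\Theta(0)$ belongs to $H^2(\mathfrak S_2)$, and $\|\Theta'\|_{\mathfrak S_2}^2=\Delta(\tau-\operatorname{tr}D)$ is tame.*

*Proof.* Let $(e_j)$ be an orthonormal basis of $E_*$. The Taylor coefficients of $\Theta$ satisfy
$$\sum_{n\ge1}|\hat\Theta(n)^*e_j|^2\le\langle D(0)e_j,e_j\rangle.$$
Summing over $j$ gives $u\in H^2(\mathfrak S_2)$. Each function $\langle De_j,e_j\rangle+|u^*e_j|^2$ is nonnegative and harmonic. By Harnack's theorem their sum $\operatorname{tr}D+\|u\|^2_{\mathfrak S_2}$ is harmonic. ∎

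### 5.1. A stopping time decomposition

The letters $I,J,K$ denote half-open dyadic arcs of $\mathbb T$, and $|I|$ is normalized length. The boxes
$$W_I=\{r\zeta:\ \zeta\in I,\ |I|/2<1-r\le|I|\}$$
partition $\mathbb D$. Fix $z_I\in W_I$, and let $W_I^*$ be the open $|I|/8$-neighbourhood of $W_I$.

Call $I$ and $I'$ *neighbours* if $W_I^*\cap W_{I'}^*\ne\emptyset$. Neighbours differ in length by a factor of at most $2$. Each arc has at most $n_0$ neighbours, itself included, where $n_0$ is an absolute constant.

A family $\mathcal B$ of arcs is *Carleson* if $\sum_{I\in\mathcal B,\,I\subset J}|I|\le C|J|$ for all $J$. The neighbours of the members of a Carleson family again form a Carleson family. Moreover, for such a family,
$$\sum_{I\in\mathcal B}|I|^{-2}\mathbf 1_{W_I^*}\ \text{ is tame.}\tag{5.1}$$
Indeed, $\sum_{I\in\mathcal B}(1-|b_{z_I}|^2)$ is smooth, and it is bounded by the kernel test for Carleson measures [Gar, Lemma VI.3.3]. Its Laplacian is $-\sum|b'_{z_I}|^2$, and $|b'_{z_I}|\ge c/|I|$ on $W_I^*$.

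The next lemma is a Hilbert space valued version of the constructions of Carleson and Garnett [Gar, Chapter VIII].

**Lemma 5.2.** *Let $u$ be a Hilbert space valued $H^2$ function with $|u'|^2$ tame, and let $\varepsilon>0$. There are a family of arcs $\mathcal F$, points $\zeta_I\in\mathbb D$ for $I\in\mathcal F$, and a Carleson family $\mathcal B$ such that:*

1. *$|u-u(\zeta_I)|\le4\varepsilon$ on $W_I^*$ for $I\in\mathcal F$;*
2. *if $I\notin\mathcal B$, then every neighbour $I'$ of $I$ lies in $\mathcal F$ and has $\zeta_{I'}=\zeta_I$.*

*Proof.* Green's formula and conformal invariance give
$$\int_{\mathbb T}|u-u(\lambda)|^2|\kappa_\lambda|^2=\frac2\pi\int_{\mathbb D}|u'|^2\log\frac1{|b_\lambda|}\,dx\,dy\le C.\tag{5.2}$$
Let $u_I$ be the mean of $u$ over $I$, and put
$$\alpha_I=\sup_{W_I^*}|u-u_I|,\qquad\beta_I=\operatorname{diam}u(W_I^*).$$
By subharmonicity, $\beta_I^2$ is at most a constant times the area integral of $|u'|^2$ over the $|I|/4$-neighbourhood of $W_I$. For $I\subset J$ we have $\log(1/|b_{z_J}|)\ge c|I|/|J|$ on that neighbourhood. So (5.2) at $\lambda=z_J$ gives
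$$\int_J|u-u_J|^2\le C|J|,\qquad\sum_{I\subset J}\beta_I^2|I|\le C|J|.\tag{5.3}$$

*Step 1: the family $\mathcal F$.* Let $I_l^-$ and $I_l^+$ be the leftmost and rightmost dyadic subarcs of $I$ of length $2^{-l}|I|$. In
$$u_I-u(z_I)=\frac1{2\pi i|I|}\int_I\big(u(\zeta)-u(z_I)\big)\frac{d\zeta}\zeta,$$
use Cauchy's theorem to replace $I$ by two radial segments and the arc $(1-|I|/2)I$. On that arc $|u-u(z_I)|\le\beta_I$. The part of a radial segment in $\overline{W_{I_l^\pm}}$ has length at most $2^{-l}|I|$, and there $|u-u(z_I)|\le\sum_{i\le l}\beta_{I_i^\pm}$. Hence
$$\alpha_I\le C\sum_{l\ge0}\sum_\pm2^{-l}\beta_{I_l^\pm}.$$
By Cauchy–Schwarz,
$$\alpha_I^2|I|\le C\sum_{l\ge0}\sum_\pm2^{-l/2}\beta_{I_l^\pm}^2|I_l^\pm| .$$
Each map $I\mapsto I_l^\pm$ is injective, so (5.3) gives $\sum_{I\subset J}\alpha_I^2|I|\le C|J|$. Put $\mathcal F=\{I:\alpha_I\le\varepsilon\}$. Its complement is Carleson.

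*Step 2: stopping arcs.* Declare $\mathbb T$ a stopping arc. Inside a stopping arc $K$, the next stopping arcs are the maximal $I\subset K$ with $|u_I-u_K|>\varepsilon$. The differences of the stopped dyadic martingale are orthogonal, so
$$\varepsilon^2\sum_{I\subsetneq K,\ I\text{ stopping}}|I|\le\int_K|u-u_K|^2\le C|K|.$$
Applying this to the maximal stopping arcs in a given $J$ shows that the stopping arcs form a Carleson family.

Let $K(I)$ be the smallest stopping arc containing $I$. Then $|u_I-u_{K(I)}|\le\varepsilon$. For each nonempty class $\{I\in\mathcal F:K(I)=K\}$, choose one member $I_K$, and put $\zeta_I=z_{I_K}$ for the whole class. Property 1 follows from the triangle inequality through $u_I$, $u_K$ and $u_{I_K}$.

*Step 3: the family $\mathcal B$.* Let $\mathcal E$ consist of the arcs $I$ contained in some stopping arc $K\neq\mathbb T$ with $\operatorname{dist}(I,\mathbb T\setminus K)\le C_0|I|$. If $I,I'$ are neighbours and $K(I)\ne K(I')$, then some stopping arc contains exactly one of them. That one lies in $\mathcal E$, provided the absolute constant $C_0$ is large enough.

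For any dyadic $K$, each generation has boundedly many arcs $I\subset K$ with $\operatorname{dist}(I,\mathbb T\setminus K)\le C_0|I|$. Their total length is therefore at most $C|K|$.

Now consider the arcs $I\in\mathcal E$ inside $J$. Those arising from some $K\subset J$ have total length at most $C|J|$, by Step 2. Those arising from some $K\supsetneq J$ satisfy $\operatorname{dist}(I,\mathbb T\setminus J)\le C_0|I|$, so they also have total length at most $C|J|$. Thus $\mathcal E$ is Carleson.

Let $\mathcal B$ be the family of arcs having a neighbour in $\mathcal E$ or outside $\mathcal F$. It is Carleson and satisfies property 2. ∎

### 5.2. Avoiding eigenvalue crossings

The following is a quantitative form of the von Neumann–Wigner non-crossing rule.

**Lemma 5.3.** *Given $N\ge1$ and $\varepsilon>0$, there is $\eta>0$ with the following property. Let $Y$ be an $N$-Lipschitz map from a plane set of diameter at most $N$ into the Hermitian $n\times n$ matrices of norm at most $N$, where $n\le N$. Then there is a Hermitian $X$ with $\|X\|\le\varepsilon$ such that, for all $z$, the eigenvalues of $Y(z)+X$ are simple and $\eta$-separated.*

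*Proof.* Under Lebesgue measure on Hermitian matrices, the eigenvalues have density $c\prod_{i<j}(x_i-x_j)^2$. So the matrices of norm at most $N+\varepsilon$ with two eigenvalues within $3\eta$ form a set of measure $O(\eta^3)$.

The domain has an $(\eta/N)$-net of $O(\eta^{-2})$ points. Hence, in the $\varepsilon$-ball, those $X$ for which $3\eta$-separation fails at some net point have measure $O(\eta)$. For small $\eta$, some $X$ in the ball avoids this set. Passing from a net point to a nearby point moves each eigenvalue by at most $\eta$. ∎

For a compact self-adjoint $Y$ on an infinite-dimensional space, let $\mu_j(Y)$ be its $j$-th largest positive eigenvalue, or $0$ if there is none. By the max-min principle, $\mu_j$ is monotone and $1$-Lipschitz. Put $\operatorname{gap}Y=\mu_k(Y)-\mu_{k+1}(Y)$.

**Proposition 5.4.** *Suppose $\dim E_*=\infty$, and that $\operatorname{tr}D\le\tau$ and $\mu_{k+1}(D)\le1-\delta$ on $\mathbb D$, where $\delta>0$. Then there is a smooth function $P$ on $\mathbb D$, whose values are orthogonal projections of rank $k$, such that*
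$$\Theta\Theta^*+P\ge\delta/2\qquad\text{and}\qquad\|\partial P\|^2+\|\Delta P\|\ \text{ is tame.}$$

*Proof.* Put $\varepsilon=\delta/44$ and apply Lemma 5.2 to the $\mathfrak S_2$-valued function $u=\Theta-\Theta(0)$. We shall approximate $D$ by a function $Y$ that has a uniform gap and is locally constant outside $\bigcup_{I\in\mathcal B}W_I^*$.

*Step 1: local approximations.* For $I\in\mathcal F$, form a constant operator $Y_I$ from $D(\zeta_I)$ as follows. Replace all eigenvalues $\le\varepsilon$ by $0$. Then add $\varepsilon$ times the projection onto $k$ orthonormal eigenvectors belonging to $\mu_1,\dots,\mu_k$. Make the same choice whenever the points $\zeta_I$ agree. Then $\operatorname{gap}Y_I\ge\varepsilon$. Note also that $\|D-D(\zeta_I)\|\le8\varepsilon$ on $W_I^*$.

Now let $I\notin\mathcal F$. By Cauchy's estimates, $\|\nabla^jD\|\le C(1-|z|)^{-j}$ for $j=1,2$. So $D(W_I^*)$ has an $\varepsilon$-net of bounded size in the operator norm. Each operator in the net has at most $\tau/\varepsilon$ eigenvalues above $\varepsilon$. Take an orthogonal projection $\Pi_I$ of bounded rank, at least $k$, whose range contains all the corresponding eigenvectors. Then $\|D(1-\Pi_I)\|\le2\varepsilon$ on $W_I^*$. Put
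$$Y_I(z)=\Pi_ID(z)\Pi_I+\varepsilon\Pi_I .$$

In both cases, on $W_I^*$,
$$Y_I\ge0,\qquad\mu_k(Y_I)\ge\varepsilon,\qquad\|Y_I-D\|\le10\varepsilon.$$

Choose $\psi_I\in C_c^\infty(W_I^*)$ with $0\le\psi_I\le1$, $\psi_I=1$ on $W_I$, and $|\nabla^j\psi_I|\le C|I|^{-j}$. Set
$$Y^{(0)}=\sum_I\psi_IY_I\Big/\sum_I\psi_I,\qquad\eta_0=\varepsilon/n_0 .$$
Then $\|Y^{(0)}-D\|\le10\varepsilon$ and $\mu_k(Y^{(0)})\ge\eta_0$ everywhere. For $I\notin\mathcal B$, the function $Y^{(0)}$ is constant on $W_I^*$, with gap at least $\eta_0$. The following property holds for $l=0$.

$(\ast_l)$ *For each $I$, the ranges of all $Y^{(l)}(z)$, $z\in W_I$, lie in one subspace $Z_I^{(l)}$ of dimension at most $N_l$. Moreover $|I|^j\|\nabla^jY^{(l)}\|\le N_l$ on $W_I$ for $j=0,1,2$.*

*Step 2: opening the gap.* We use a colouring scheme as in Donaldson's quantitative transversality argument [Do]. Split $\mathcal B$ into families $\mathcal B_1,\dots,\mathcal B_{n_0}$, none containing two distinct neighbours.

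Suppose $Y^{(l-1)}$ and $\eta_{l-1}$ have been defined. For $I\in\mathcal B_l$, restrict $Y^{(l-1)}(z)$, $z\in W_I$, to $Z_I^{(l-1)}$, and rescale $W_I$ by $1/|I|$. The boxes are uniformly quasiconvex, so $(\ast_{l-1})$ allows us to apply Lemma 5.3. We obtain a Hermitian $X_I$ on $Z_I^{(l-1)}$ with $\|X_I\|\le\eta_{l-1}/10$, and a separation constant $\eta_l$ independent of $I$. We may take $\eta_l\le\eta_{l-1}/2$. Extend $X_I$ by zero and put
$$Y^{(l)}=Y^{(l-1)}+\sum_{I\in\mathcal B_l}\psi_IX_I .$$
The summands have disjoint supports, and at most $n_0$ of them meet any box. So $(\ast_l)$ holds.

For every $l\ge0$, the perturbations made after step $l$ have total norm at most $\eta_l/5$. In particular $\mu_k(Y^{(l)})\ge4\eta_0/5\ge\eta_l$ for $l\ge1$.

On $W_I$ with $I\in\mathcal B_l$, the operator $Y^{(l)}=Y^{(l-1)}+X_I$ has $\eta_l$-separated eigenvalues on $Z_I^{(l-1)}$ and vanishes on the orthogonal complement. Hence $\operatorname{gap}Y^{(l)}\ge\eta_l$ there. Later steps reduce the gap by at most $2\eta_l/5$.

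It follows that $Y=Y^{(n_0)}$ satisfies
$$\operatorname{gap}Y\ge\eta_{n_0}/2,\qquad\|Y-D\|\le11\varepsilon\qquad\text{on }\mathbb D.$$
Also, $Y$ is constant near every point outside $\bigcup_{I\in\mathcal B}W_I^*$.

*Step 3: the projection.* Let $P(z)$ be the spectral projection for the $k$ largest eigenvalues of $Y(z)$. By the Riesz integral formula and the uniform gap, $P$ is smooth and
$$\|\partial P\|^2+\|\Delta P\|\le C\sum_{I\in\mathcal B}|I|^{-2}\mathbf 1_{W_I^*}.$$
This is tame by (5.1).

The operator $1-Y+P$ commutes with $P$. It is at least $1-11\varepsilon$ on $\operatorname{ran}P$, and at least $\delta-11\varepsilon$ on $\ker P$. Therefore $1-D+P\ge\delta-22\varepsilon=\delta/2$. ∎

## 6. From a smooth bundle to analytic generators

We use two classical facts, with no estimates attached.

- For a smooth $k\times k$ matrix function $a$ on $\mathbb D$, the equation $\bar\partial q=-aq$ has a smooth invertible solution on $\mathbb D$. Local solutions exist by [KM], and holomorphic vector bundles on $\mathbb D$ are trivial [Fo, §30].
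- A smooth positive definite matrix function on a circle equals $h^*h$, where $h^{\pm1}$ are holomorphic inside the circle and continuous up to it [GK].

**Proposition 6.1.** *Let $\Theta$ be contractive and holomorphic. Let $P$ be a smooth function whose values are orthogonal projections of rank $k$. Suppose that $\|\Theta'\|^2+\|\partial P\|^2+\|\Delta P\|$ is tame and that $M:=\Theta\Theta^*+P\ge c>0$. Then there is $F\in H^\infty(\mathbb C^k\to E_*)$ with*
$$\|F\|_\infty\le C,\qquad\Theta\Theta^*+FF^*\ge1/C .$$

*Proof.* Define
$$\Lambda=\Theta^*M^{-1}\bar\partial P,\qquad\Gamma=\Theta\Lambda=(1-PM^{-1})\bar\partial P,\qquad\Gamma_1=\bar\partial P-\Gamma P .$$
By the product rule, $\|X\|^2+\|\partial X\|$ is tame for each of $X=\Lambda,\Gamma,\Gamma_1$.

*Step 1: a frame of the bundle solving $\bar\partial G=\Gamma G$.* The disc is contractible, so there are smoothly varying isometries $O(z):\mathbb C^k\to E_*$ with $OO^*=P$. Differentiating $O=PO$ gives
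$$(1-P)\bar\partial O=(1-P)(\bar\partial P)O=(1-P)\Gamma O .$$
Hence $\bar\partial O-\Gamma O=Oa$ for a smooth matrix function $a$. Take an invertible $q$ with $\bar\partial q=-aq$, and put $G_0=Oq$ and $L_0=q^{-1}O^*$. Then
$$\bar\partial G_0=\Gamma G_0,\qquad G_0L_0=P,\qquad L_0G_0=1.$$
Differentiate $G_0L_0=P$ and multiply on the left by $L_0$. This gives $\bar\partial L_0=L_0\Gamma_1$, that is,
$$\partial L_0^*=\Gamma_1^*L_0^*.$$
All these identities persist if $(G_0,L_0)$ is replaced by $(G_0h^{-1},hL_0)$, with $h$ holomorphic and invertible.

*Step 2: a bounded choice.* For $0<r<1$, factor $q^*q=h_r^*h_r$ on $|z|=r$. Put $G_r=G_0h_r^{-1}$ and $L_r=h_rL_0$. On $|z|=r$, the operator $G_r$ is an isometry and $L_r^*=G_r$.

Apply the maximum principle (a) to $G_r\xi$, and its conjugate version to $L_r^*\xi$, for $\xi\in\mathbb C^k$. We get $\|G_r\|,\|L_r\|\le C$ on $r\mathbb D$, uniformly in $r$.

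Consequently $h_r=L_rG_0$ and $h_r^{-1}=L_0G_r$ are locally uniformly bounded. Passing to a subsequential limit as $r\to1$, we obtain $G$ and $L$ on $\mathbb D$ with
$$\bar\partial G=\Theta\Lambda G,\qquad GL=P,\qquad\|G\|,\|L\|\le C .$$

*Step 3: the correction.* By (b), applied to the $k$ columns of $G$, the function $\|\partial G\|_{\mathfrak S_2}^2$ is tame. So $g=\Lambda G$, with values in the Hilbert space $\mathfrak S_2(\mathbb C^k,E)$, satisfies the hypothesis of Lemma 4.2. Let $U$ be a bounded solution of $\bar\partial U=\Lambda G$. Then
$$F=G-\Theta U$$
is bounded and holomorphic. For $e\in E_*$,
$$|Pe|=|L^*G^*e|\le C|G^*e|\le C\big(|F^*e|+|\Theta^*e|\big).$$
Together with $|\Theta^*e|^2+|Pe|^2\ge c|e|^2$, this proves the proposition. ∎

**Lemma 6.2.** *Let $T=S_\Theta$ with $\tau(T)<\infty$. Suppose $F\in H^\infty(\mathbb C^k\to E_*)$ satisfies $\Theta\Theta^*+FF^*\ge c>0$ on $\mathbb D$. Then the projections $v_1,\dots,v_k$ of the columns of $F$ onto $K_\Theta$ generate a frame. Its bounds depend only on $k$, $c$, $\tau(T)$ and $\|F\|_\infty$.*

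*Proof.* Let $\Phi=[\Theta\ \ F]$. Then $\|\Phi'\|^2\le\|\Theta'\|^2_{\mathfrak S_2}+\|F'\|^2_{\mathfrak S_2}$, which is tame by Lemma 5.1. For $x\in K_\Theta=\ker M_\Theta^*$,
$$\sum_{i,n}|\langle x,T^nv_i\rangle|^2=\|M_F^*x\|_2^2=\|M_\Phi^*x\|_2^2 .$$
The upper bound is clear, and the lower bound is Lemma 4.3. ∎

**Proof of Theorem A.** Proposition 3.1 gives (1)⇒(3) and the lower bound on $B/A$.

Conversely, let $d_k(T)\ge d>0$, and write $T=S_\Theta$ with $\dim E_*=\infty$. By Section 2,
$$\operatorname{tr}D\le k+2\log(1/d),\qquad\mu_{k+1}(D)\le1-d^2.$$
Apply Lemma 5.1, Proposition 5.4, Proposition 6.1 and Lemma 6.2 in turn. All constants depend only on $k$ and $d$. ∎

## 7. The index and the generators

**Proof of Theorem B.** Both $\gamma$ and $m$ are similarity invariants, and $Q$ is pure. So we may assume $T=Q=S_\Theta$. If $\tau(T)=\infty$, then $\gamma(T)=\infty$ by (2.1) and Theorem A.

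Suppose $\tau(T)<\infty$. Under the invertible substitution $y=(1-\lambda T^*)x$,
$$T_\lambda^*y=(T-\lambda)^*x,\qquad y+\lambda T_\lambda^*y=(1-|\lambda|^2)x .$$
Thus if one of the ratios
$$\frac{|T_\lambda^*y|}{|y|},\qquad\frac{|(T-\lambda)^*x|}{(1-|\lambda|^2)|x|}$$
is at most $\varepsilon<1$, the other is at most $\varepsilon/(1-\varepsilon)$. Hence $\inf_\lambda s_{k+1}(T,\lambda)>0$ exactly when $k\ge m(T)$.

We have $m(T)<\infty$, because $s_j^2\ge1-\tau(T)/j$. We also have $m(T)\ge1$. Otherwise $\Theta\Theta^*\ge c$, and Lemmas 5.1 and 4.3 would give $H=\ker M_\Theta^*=\{0\}$. Now (2.1) and Theorem A yield $\gamma(T)=m(T)$.

For the last assertion, restrict the matrix $\Theta$ to its initial space. This gives an inner function with the same model space and the same $\Theta\Theta^*$. Clearly $\tau(S_\Theta)<\infty$. By Lemma 2.1, $\gamma(S_\Theta)$ is the largest $j$ with $\inf_{\mathbb D}\sigma_j(\Theta^*)=0$.

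The function $\sigma_j(\Theta^*)$ is continuous on the compact space $\mathcal M(H^\infty)$, in which $\mathbb D$ is dense by the corona theorem. So this infimum vanishes exactly when $\dim\ker\Theta(x)\ge j$ for some $x$. ∎

**Proof of Theorem C.** For a frame, $\tau(T)<\infty$ by Theorem A and (2.1). The bounds (1.1) follow from (2.2) and $A\le S\le B$.

For the converse, let $T=S_\Theta$. We use Harper's discrete version [Ha] of the Jacob–Partington theorem on the Weiss conjecture. It states that if $T$ is a contraction and $\sup_\lambda(1-|\lambda|^2)^{1/2}|(1-\bar\lambda T)^{-1}v|<\infty$, then $(T^nv)$ is a Bessel sequence. So the upper bound in (1.1) makes $\mathcal C$ bounded. By commutant lifting [NF], $\mathcal C=P_{K_\Theta}M_F$ for some $F\in H^\infty(\mathbb C^k\to E_*)$.

Fix $\lambda$ and a unit vector $e\in E_*$. Put $x=P_{K_\Theta}(\kappa_\lambda e)$ and $t=|\Theta(\lambda)^*e|$. Then $\|x-\kappa_\lambda e\|_2=t$ and $\|x\|_2^2=1-t^2$. Since $M_{b_\lambda}^*(\kappa_\lambda e)=0$ and $V_\lambda\xi=P_{K_\Theta}(\kappa_\lambda F\xi)$,
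$$\|T_\lambda^*x\|_2\le t,\qquad|V_\lambda^*x|\le|F(\lambda)^*e|+\|F\|_\infty t .$$
The lower bound in (1.1) now gives
$$a(1-t^2)\le t^2+\big(|F(\lambda)^*e|+\|F\|_\infty t\big)^2.$$
Hence $\Theta\Theta^*+FF^*\ge c>0$, and Lemma 6.2 applies. ∎

## 8. Similarity to the Jordan model

The first lemma is essentially due to Bercovici and Voiculescu [BV]. We give a short proof.

**Lemma 8.1.** *If a $C_0$ contraction $T$ has Jordan model $S_{\theta_1}\oplus\dots\oplus S_{\theta_n}$, then for all $N\ge1$ and $\lambda\in\mathbb D$,*
$$\prod_{j\le N}s_j(T,\lambda)\ge|\vartheta(\lambda)|,\qquad\text{where }\vartheta=\theta_1\cdots\theta_{\min(N,n)} .$$

*Proof.* Let $T=S_\Theta$ with $\dim E_*=\infty$. By quasisimilarity, $T$ has a cyclic set $v_1,\dots,v_n$ with $\theta_i(T)v_i=0$. Thus $\theta_iv_i=\Theta y_i$ with $y_i\in H^2(E)$. By cyclicity, the functions
$$g=\Theta f,\qquad f=h+\sum_ip_iy_i/\theta_i\qquad(h\in H^2(E),\ p_i\text{ polynomials})$$
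are dense in $H^2(E_*)$.

Take $N$ such functions $g_j=\Theta f_j$, and put $\omega=\vartheta\,f_1\wedge\dots\wedge f_N$. Each nonzero term in the expansion contains at most $N$ of the $y_i$, each at most once. Its denominator therefore divides $\vartheta$. So $\omega\in H^{2/N}(\bigwedge^NE)$, and $|\omega|\le\prod|g_j|$ on $\mathbb T$. By the Poisson inequality for $\log|\omega|$ and Jensen's inequality,
$$|\omega(\lambda)|\le\prod_j\int_{\mathbb T}|g_j||\kappa_\lambda|^2.$$

For orthonormal $e_1,\dots,e_N\in E_*$ we have
$$\vartheta(\lambda)\det\big[\langle g_i(\lambda),e_j\rangle\big]=\big\langle\omega(\lambda),\ \Theta(\lambda)^*e_1\wedge\dots\wedge\Theta(\lambda)^*e_N\big\rangle .$$
Letting $g_j\to e_j$ in $H^2$ gives $|\vartheta(\lambda)|\le\prod_j|\Theta(\lambda)^*e_j|$. By the spectral theorem and Lemma 2.1, we can choose the $e_j$ so that each $|\Theta(\lambda)^*e_j|$ is arbitrarily close to $s_j(T,\lambda)$. ∎

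The second ingredient is a Smith normal form over $H^\infty$.

**Proposition 8.2.** *Let $\Psi$ be an $n\times n$ inner function. Let $\theta_1,\dots,\theta_n$ be inner, possibly constant, with $\theta_{j+1}$ dividing $\theta_j$. If $\sigma_j(\Psi(\lambda))\asymp|\theta_j(\lambda)|$ on $\mathbb D$ for $1\le j\le n$, then*
$$\Psi=U\operatorname{diag}(\theta_1,\dots,\theta_n)\,U'\qquad\text{with }U,U'\in GL_n(H^\infty).$$

*Proof.* We use induction on $n$. The case $n=1$ is clear.

For $n>1$, the function $\Psi_1=\Psi/\theta_n$ is bounded, hence inner, and $\sigma_n(\Psi_1)\ge c$. By Lemma 2.1 and Theorem A, $S_{\Psi_1}$ has a frame with $n-1$ generators, unless its model space is zero. In either case there is an $n\times(n-1)$ matrix $F$ over $H^\infty$ such that $[F\ \ \Psi_1]$ is right invertible over $H^\infty$. This follows from commutant lifting and the matrix corona theorem; see [CMS, §2.1].

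By Treil's theorem [Tr], $H^\infty$ has stable rank one. This property passes to $\mathcal R=M_n(H^\infty)$ [Va]. It means that whenever $X\mathcal R+Y\mathcal R=\mathcal R$, some $X+YW$ with $W\in\mathcal R$ is invertible. So we can choose $W$ such that
$$U=[F\ \ 0]+\Psi_1W\in GL_n(H^\infty).$$

Comparing last columns gives $U^{-1}\Psi_1We_n=e_n$. Thus the closed invariant subspace $U^{-1}\Psi_1H^2(\mathbb C^n)$ contains $H^2e_n$. It also contains $(\det\Psi_1)H^2(\mathbb C^n)$. By the Beurling–Lax theorem it equals $(\Psi_2\oplus1)H^2(\mathbb C^n)$, where $\Psi_2$ is a square inner function of size $n-1$.

Multiplication by $U^{-1}\Psi_1$ and multiplication by $\Psi_2\oplus1$ are bounded below and have the same range. Hence
$$U^{-1}\Psi_1=(\Psi_2\oplus1)U'\qquad\text{with }U'\in GL_n(H^\infty).$$
It follows that $\sigma_j(\Psi_2)\asymp|\theta_j/\theta_n|$ for $j<n$. Apply the induction hypothesis to $\Psi_2$. ∎

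**Proof of Theorem D.** For the Jordan model, $s_j=|\theta_j|$ by Lemma 2.1. A similarity changes each $s_j$ by a bounded factor. So (1.2) is necessary.

Assume (1.2). Together with Lemma 8.1, it gives
$$s_j(T,\lambda)\ge C^{1-j}|\theta_j(\lambda)|\quad(j\le n),\qquad\prod_{n<j\le N}s_j(T,\lambda)\ge C^{-n}\quad(N>n).$$
These hold first where $\theta_1(\lambda)\ne0$, and then everywhere by continuity. Thus $d_n(T)>0$.

By Theorem A, $T$ is similar to a model operator $S_\Psi$ with $K_\Psi\subset H^2(\mathbb C^n)$. The inner function $\Psi$ is square, since $\theta_1H^2(\mathbb C^n)\subset\Psi H^2$. Its singular values are comparable to the $|\theta_j|$, so Proposition 8.2 applies. Multiplication by $U$ induces an isomorphism
$$H^2(\mathbb C^n)/\operatorname{diag}(\theta_j)H^2(\mathbb C^n)\longrightarrow H^2(\mathbb C^n)/\Psi H^2(\mathbb C^n)$$
that commutes with multiplication by $z$. This is the required similarity.

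Now let $n=1$ and $\theta=\theta_1$. The kernel of $f\mapsto f(T)$ is $\theta H^\infty$. By Sarason's theorem [Sa], $\|f(S_\theta)\|=\|f\|_{H^\infty/\theta H^\infty}$. So, by the open mapping theorem, the algebra $\{f(T)\}$ is closed exactly when there is $c>0$ with
$$\|f(T)\|\ge c\|f(S_\theta)\|\qquad(f\in H^\infty).$$
Similarity implies this inequality.

Conversely, for $\theta(\lambda)\neq0$ apply the inequality to $f=(1-\theta/\theta(\lambda))/b_\lambda\in H^\infty$. Then $f(T)=T_\lambda^{-1}$, and likewise for $S_\theta$. We obtain $1/s_1(T,\lambda)\ge c/|\theta(\lambda)|$, which gives (1.2) by continuity. ∎

## 9. Two examples

**Orthogonal sums.** Let $T=\bigoplus_iS_{\vartheta_i}$ with arbitrary nonconstant inner functions $\vartheta_i$. By Theorem B and Lemma 2.1, $\gamma(T)<\infty$ if and only if
$$\sup_{\lambda\in\mathbb D}\sum_i\big(1-|\vartheta_i(\lambda)|^2\big)<\infty.$$
In that case $\gamma(T)$ is the least $k$ for which there is $\varepsilon>0$ such that no point lies in more than $k$ of the sets $\{|\vartheta_i|<\varepsilon\}$. When the $\vartheta_i$ are single Blaschke factors, $T$ is diagonal. We then recover the Carleson measure and separation conditions familiar from the normal case.

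**The trace condition is needed.** Let $T$ be multiplication by $z$ on the Bergman space. Each $T_\lambda$ is unitarily equivalent to $T$, so $s_j(T,\lambda)^2=1-1/j$. Thus $T$ is cyclic, $m(T)=1$, and $1-T_\lambda T_\lambda^*$ is uniformly bounded in every Schatten class $\mathfrak S_p$ with $p>1$. Nevertheless $\gamma(T)=\infty$.

The adjoint $T^*$ is also pure, and it satisfies (1.1) with $V=0$ and $a=1/2$. So in Theorems B and C the trace class cannot be replaced by any larger Schatten class.

## References

[ACMT] A. Aldroubi, C. Cabrelli, U. Molter, S. Tang, *Dynamical sampling*, Appl. Comput. Harmon. Anal. 42 (2017).

[ACNP] A. Aguilera, C. Cabrelli, F. Negreira, V. Paternostro, *Optimal dynamical frames*, arXiv preprint (2025); J. Anal. Math., to appear.

[Be] H. Bercovici, *Operator Theory and Arithmetic in $H^\infty$*, Amer. Math. Soc., 1988.

[BV] H. Bercovici, D. Voiculescu, *Tensor operations on characteristic functions of $C_0$ contractions*, Acta Sci. Math. (Szeged) 39 (1977).

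[Cl1] R. Clouâtre, *Similarity results for operators of class $C_0$ and the algebra $H^\infty(T)$*, arXiv:1208.3416.

[Cl2] R. Clouâtre, *Unitary equivalence and similarity to Jordan models for weak contractions of class $C_0$*, arXiv:1306.3527.

[CMPP] C. Cabrelli, U. Molter, V. Paternostro, F. Philipp, *Dynamical sampling on finite index sets*, J. Anal. Math. 140 (2020).

[CMS] C. Cabrelli, U. Molter, D. Suárez, *Frames of iterations and vector-valued model spaces*, in *Sampling, Approximation, and Signal Analysis*, Birkhäuser; arXiv:2203.01301.

[Do] S. K. Donaldson, *Symplectic submanifolds and almost-complex geometry*, J. Differential Geom. 44 (1996).

[Fo] O. Forster, *Lectures on Riemann Surfaces*, Springer, 1981.

[Gam] M. F. Gamal', *On similarity to contractions of class $C_{\cdot0}$ with finite defects*, arXiv:2405.15016.

[Gar] J. B. Garnett, *Bounded Analytic Functions*, Academic Press, 1981.

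[GK] I. Gohberg, M. G. Krein, *Systems of integral equations on a half line with kernels depending on the difference of arguments*, Amer. Math. Soc. Transl. (2) 14 (1960).

[Ha] Z. Harper, *Applications of the discrete Weiss conjecture in operator theory*, Integral Equations Operator Theory 54 (2006).

[HS] B. H. Haak, F. L. Schwenninger, *The Hautus test for bounded analytic semigroups*, arXiv:2611.38341.

[KM] J.-L. Koszul, B. Malgrange, *Sur certaines structures fibrées complexes*, Arch. Math. 9 (1958).

[KT] H.-K. Kwon, S. Treil, *Similarity of operators and geometry of eigenvector bundles*, Publ. Mat. 53 (2009).

[Ku] S. Kupin, *Linear resolvent growth test for similarity of a weak contraction to a normal operator*, Ark. Mat. 39 (2001).

[NF] B. Sz.-Nagy, C. Foias, H. Bercovici, L. Kérchy, *Harmonic Analysis of Operators on Hilbert Space*, 2nd ed., Springer, 2010.

[Pa] L. B. Page, *Bounded and compact vectorial Hankel operators*, Trans. Amer. Math. Soc. 150 (1970).

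[RW] D. L. Russell, G. Weiss, *A general necessary condition for exact observability*, SIAM J. Control Optim. 32 (1994).

[Sa] D. Sarason, *Generalized interpolation in $H^\infty$*, Trans. Amer. Math. Soc. 127 (1967).

[Tr] S. Treil, *The stable rank of the algebra $H^\infty$ equals 1*, J. Funct. Anal. 109 (1992).

[TW] S. Treil, B. D. Wick, *Analytic projections, the corona problem and geometry of holomorphic vector bundles*, J. Amer. Math. Soc. 22 (2009).

[Va] L. N. Vaserstein, *Bass's first stable range condition*, J. Pure Appl. Algebra 34 (1984).
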